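\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\title{The finiteness of weights for canonical modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
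\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\begin{document}
\maketitle

{\bf Abstract.}
We prove that finitely many weighted blow-ups give the canonical modifications of all isolated complete intersection singularities of fixed dimension and bounded geometric genus, once the singularities are suitably embedded. No non-degeneracy is assumed. So the conjecture of Reid and Watanabe, which Ishii disproved, becomes true in every dimension and genus if boundedly many coordinates may be added. Moreover only finitely many sequences of plurigenera occur, and the volumes $-K^n$ form a discrete set. Then we show by an example that the last two statements fail for 3-dimensional Gorenstein singularities.

\setcounter{section}{-1}
\section{Introduction}

\begin{say}
The ground field is $\bC$. Let $(X,x)$ be an isolated Gorenstein singularity of dimension $n\geq 2$, and let $\rho:\tilde X\to X$ be a resolution. The pluricanonical forms which remain regular on $\tilde X$ define the ideals
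$$\fa_m=\rho_*\cO_{\tilde X}(mK_{\tilde X/X})\subset \cO_{X,x}.$$
Their colengths $\gamma_m(X,x)$ are the plurigenera, and $\gamma_1$ is the geometric genus $p_g$. By \cite{BCHM} the algebra $\bigoplus\fa_m$ is finitely generated. Then $Y=\Proj\bigoplus\fa_m$ is the canonical modification: it has canonical singularities and $K_Y$ is ample over $X$. We call
$$-K_Y^n=\lim_{m\to\infty} n!\,\gamma_m/m^n$$
the volume of $(X,x)$.
\end{say}

\begin{say}
Reid conjectured that $Y\to X$ is a weighted blow-up for every elliptic (that is, $p_g=1$) hypersurface singularity \cite[p.~306]{Reid}. For non-degenerate, strictly log-canonical singularities in $\bC^4$, Watanabe expected the weight to be one of the 95 weights of simple K3 singularities \cite{Y}. Tomari settled a special type \cite{T}. Ishii \cite{I} proved that, for a non-degenerate, strictly log-canonical polynomial, a weight works exactly when it is the smallest lattice vector of a certain cone. She also found a log-canonical singularity in $\bC^4$ for which no coordinates and no weight work. Later Ishii and Tomari \cite{IT} found simple K3 hypersurface singularities outside the list of 95. On the positive side, Ishii and Prokhorov \cite{IP} proved the finiteness of weights for non-degenerate exceptional canonical singularities.

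Behind the conjecture is the question whether a finite list governs the canonical modifications. Each single $Y$ is a weighted blow-up in some large embedding, by finite generation. The difficulty is uniformity, because the singularities themselves are unbounded: already the equations $x_0x_1x_2x_3+\sum x_i^{a_i}$ have $p_g=1$ and arbitrarily large Milnor number. Our main result answers the question in every dimension and genus.
\end{say}

\begin{thm}\label{main}
Fix $n\geq2$ and $g\geq1$. Let $(X,x)$ run through the $n$-dimensional isolated complete intersection singularities with $1\leq p_g\leq g$. Then:

(i) there is a finite set ${\mathcal W}$ of vectors of positive integers such that every $(X,x)$ has an embedding into some $(\bC^r,0)$ and a weight $\bw=(w_1,\ldots,w_r)\in{\mathcal W}$ for which the $\bw$-blow-up of $X$ is the canonical modification;

(ii) the Cartier index of $K_Y$ is bounded;

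(iii) only finitely many sequences $\{\gamma_m(X,x)\}_{m\geq1}$ occur.
\end{thm}

\begin{say}
Ishii's example shows that the minimal embedding does not suffice in (i). Our proof gives no explicit list.

The main step is in \S2: the plurigenera, and a blow-up of the ambient space which induces $Y$, depend only on a jet of the equations whose order is linear in $p_g$ (Theorem \ref{jet}). It rests on an estimate for contact loci in \S1. This takes the place of Ishii's minimal vector: a valuation which is minimal among those with a given discrepancy is bounded linearly in that discrepancy (Corollary \ref{minimal}). In \S3 we prove Theorem \ref{main} and deduce that the volumes have no accumulation point (Corollary \ref{volume}). In \S4 we construct 3-dimensional Gorenstein singularities with $p_g\leq4$ and volumes $26-8/a$, $a\geq9$. So the complete intersection hypothesis cannot be dropped from (iii).

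In \S1 we use the description of discrepancies by arcs \cite{ELM}, a semi-continuity argument of the type introduced in \cite{EMY}, and weak toroidalization \cite{ADK}. Bounds for divisors computing minimal log discrepancies were conjectured by Musta\c t\u a and Nakamura \cite{MN}; see \cite{CL} for recent work on related questions, and \cite{J} for another bound on log discrepancies obtained by induction on the dimension. Here we need a bound which is linear and which holds below a prescribed valuation. Proposition \ref{ambient} combines a variant of Kawamata's extension theorem \cite{K} with the Skoda complex \cite[9.6]{L}. The lower estimate for the volume in Corollary \ref{volume} is due to Zhang \cite{Z}.
\end{say}

\section{Contact loci of small codimension}

\begin{say}
Put $R=\bC[[t]]$ and $R_l=R/(t^l)$. We regard $R^N$ as the set of arcs on $\bC^N$, and $R_l^N$ as an affine space of dimension $Nl$. A cylinder is the inverse image in $R^N$ of a constructible subset of some $R_l^N$. Its closure, components and codimension are defined by means of that subset. For an ideal $\fp\subset R[x_1,\ldots,x_N]$ and an integer $M\geq0$, put
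$$Z_M(\fp)=\{\gamma\in R^N\mid \ord_\gamma\fp\geq M\}.$$
This is a closed cylinder, defined in $R_M^N$. We fix an integer $c\geq1$.
\end{say}

\begin{defn}
The excess of $\fp$ at $\gamma$ in level $M$ is
$$\epsilon_M(\fp,\gamma)=cM-\codim_\gamma Z_M(\fp).$$
Here $\codim_\gamma$ is the least codimension of a component through $\gamma$, and $\epsilon_M=-\infty$ if $\gamma\notin Z_M(\fp)$.

The condition $\epsilon_M(\fp,\gamma)\geq e$ defines a closed cylinder. If $\fp\subset\fp'$, then $\epsilon_M(\fp,\gamma)\geq\epsilon_M(\fp',\gamma)$.
\end{defn}

\begin{say}\label{toroidal}
We first study ideals which come from one algebraic family. Let $B$ be an irreducible affine variety and $\fp$ a non-zero ideal on $B\times\bC^N$. An arc $b$ on $B$ gives an ideal $\fp_b\subset R[x]$.

Apply weak toroidalization \cite[Theorem 1.1]{ADK} to the blow-up of $\fp$, its exceptional divisor and its map to $B$. We obtain projective birational morphisms $W\to B\times\bC^N$ and $B'\to B$ from non-singular varieties, simple normal crossing divisors $\Delta=\sum_{i=1}^\rho\Delta_i$ on $W$ and $\Delta'$ on $B'$, and a compatible morphism $q:W\to B'$, such that:

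(a) $q$ is toroidal; in particular $q^{-1}(\Delta')\subset\Delta$, and $q^*\Omega_{B'}(\log\Delta')$ is a subbundle of $\Omega_W(\log\Delta)$;

(b) $\fp\cO_W=\cO_W(-\sum\mu_i\Delta_i)$;

(c) $W^\circ=W-\Delta$ maps to $B\times\bC^N$ by an open embedding.

Then $W^\circ$ is also open in $B'\times\bC^N$. So $dx_1\wedge\cdots\wedge dx_N$, as a section of the determinant of $\Omega_W(\log\Delta)/q^*\Omega_{B'}(\log\Delta')$, has a divisor of the form $\sum\alpha_i\Delta_i$. For $w\in\bZ_{\geq0}^\rho$ put
$$\mu(w)=\sum\mu_iw_i,\qquad\alpha(w)=\sum\alpha_iw_i,\qquad\ell(w)=c\mu(w)-\alpha(w).$$
An arc $\delta$ on $W$ has images $b(\delta)$ on $B$ and $x(\delta)\in R^N$. If it is not contained in $\Delta$, it has a contact vector $w(\delta)=(\ord_\delta\Delta_i)_i$.
\end{say}

\begin{lem}\label{codim}
Let $b'$ be an arc on $B'$ and let $w\in\bZ^\rho_{\geq0}$. Then
$$\Sigma(b',w)=\{x(\delta)\mid q\circ\delta=b',\ w(\delta)=w\}$$
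is empty or a cylinder of pure codimension $\alpha(w)$. In particular, if $w(\delta)=w$, then
\begin{equation}\label{lower}
\epsilon_{\mu(w)}(\fp_{b(\delta)},x(\delta))\geq\ell(w).
\end{equation}
\end{lem}

\begin{proof}
Assume that the set is not empty. We may work on affine open subsets of $W$ and $B'$ on which the components of $\Delta$ and $\Delta'$ are principal. Let $z_i$ define $\Delta_i$, and put
$$\tilde W=\{z_i=t^{w_i}\zeta_i\ \text{ for all } i\}\subset W\times\bC_t\times(\bC^*)^\rho_\zeta .$$
It is smooth over $\bC_t$, and its relative cotangent bundle is the pull-back of $\Omega_W(\log\Delta)$. Define $\tilde B$ in the same way from $B'$ and the contact vector of $b'$. By (a), $q$ induces a smooth morphism $\tilde W\to\tilde B$.

The arc $b'$ lifts to an $R$-point of $\tilde B$. The fibre over it is a smooth $R$-scheme $U$ of relative dimension $N$, whose $R$-points are the arcs $\delta$ in question. The morphism $x:U\to{\mathbb A}^N_R$ is an open embedding on the generic fibre, and its Jacobian is $t^{\alpha(w)}$ times a unit. By the change of variables lemma (\cite[Lemma 3.4]{DL}, and \cite{S} over $R$), $x(U(R))$ is a cylinder, and for $l\gg0$ the non-empty fibres of $U(R_l)\to R_l^N$ are affine spaces of dimension $\alpha(w)$. Since $U(R_l)$ has pure dimension $Nl$, the first assertion follows. The second holds because $\fp_{b(\delta)}$ has order $\mu(w)$ on $\Sigma(q\circ\delta,w)$.
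\end{proof}

\begin{prop}\label{family}
Let $B$ be an affine variety, and let $\fp$ be an ideal on $B\times\bC^N$ which contains a power of $(x_1,\ldots,x_N)$. There is a constant $C'$ with the following property. Let $b$ be an arc on $B$, let $\gamma\in R^N$, and let $e\geq1$ be an integer. If $\epsilon_M(\fp_b,\gamma)\geq e$ for some $M$, then this holds for some $M\leq C'e$.
\end{prop}

\begin{proof}
We may assume that $B$ is irreducible and use \ref{toroidal}. Take a dense open subset $B^\circ\subset B$ which lies in the image of $W^\circ$ and over which $B'\to B$ is an isomorphism. By induction on $\dim B$, we may assume that $b$ is not contained in $B-B^\circ$. Let $b'$ be its lift to $B'$.

Let $Z$ be a component of $Z_M(\fp_b)$ with $cM-\codim Z\geq e$. The desired conclusion defines a closed cylinder. So it suffices to prove it for a very general $\gamma\in Z$, that is, outside countably many proper closed subcylinders of $Z$.

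The fibre of $W^\circ$ over the generic point of $b'$ is a dense open subset of ${\mathbb A}^N_{\bC((t))}$, and no hypersurface of this space contains a non-empty cylinder. Hence $(b,\gamma)$ lifts to an arc $\delta$ on $W$ which is not contained in $\Delta$. Put $w=w(\delta)$. As $\gamma$ is very general, $\Sigma(b',w)\cap Z$ is dense in $Z$. So $\alpha(w)\leq\codim Z$. Since also $\mu(w)\geq M$, we have $\ell(w)\geq e$.

Next we shorten $w$. Let $\kappa\geq1$ be an integer bounding the absolute values of the coefficients of $\ell$ and $\mu$, and put $\Lambda=\rho\kappa(\rho\kappa+1)$. One of the intervals $(\Lambda^je,\Lambda^{j+1}e]$, $0\leq j\leq\rho$, contains no $w_i$. Write it as $(\tau,\Lambda\tau]$, and put $J=\{i\mid w_i>\Lambda\tau\}$. For $i\notin J$ put $w'_i=w_i$. For $i\in J$ we distinguish two cases.

If no coefficient of $\ell$ with index in $J$ is positive, put $w_i'=1$ for all $i\in J$. Then $\ell(w')\geq\ell(w)$. Otherwise put $w'_i=(\rho\kappa+1)\tau$ for one $i\in J$ with positive coefficient, and $w'_i=1$ for the other $i\in J$. Then $\ell(w')\geq\tau$. In both cases, with $M'=\mu(w')$,
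$$\ell(w')\geq e,\qquad M'\leq\Lambda\tau\leq\Lambda^{\rho+1}e,\qquad w_i>M'\ \ (i\in J).$$

Choose formal coordinates at $\delta(0)$ which include equations $z_i$ of the components of $\Delta$ through this point. For $\lambda\in\bC$, define $\delta_\lambda$ by replacing the coordinate $z_i(\delta)$ with $\lambda t^{w'_i}$ for each $i\in J$. If $\lambda\neq0$, then $w(\delta_\lambda)=w'$. So (\ref{lower}) gives
$$\epsilon_{M'}(\fp_{b(\delta_\lambda)},x(\delta_\lambda))\geq e\qquad(\lambda\neq0).$$
Up to an additive constant, the left side is the local fibre dimension of the morphism of finite type
$$\{(\beta,\xi)\in B(R_{M'})\times R_{M'}^N\mid\fp\text{ vanishes on }(\beta,\xi)\}\longrightarrow B(R_{M'}).$$
This dimension is upper semi-continuous on the source, so the inequality holds for $\lambda=0$ too. But $\delta_0\equiv\delta\pmod{t^{M'}}$. Therefore $\epsilon_{M'}(\fp_b,\gamma)\geq e$.
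\end{proof}

Now we remove the family. No bound on the degrees is assumed in the next theorem.

\begin{thm}\label{arc}
There is an integer $C_N\geq1$, depending only on $N$ and $c$, with the following property. Let $f=(f_1,\ldots,f_c)$ be an ideal of $R[x_1,\ldots,x_N]$, let $\gamma\in R^N$, and let $e\geq1$ be an integer. If $\epsilon_M(f,\gamma)\geq e$ for some $M$, then this holds for some $M\leq C_Ne$.
\end{thm}

\begin{proof}
We use induction on $N$, starting with $C_0=1$. Take the least $M$ with $\epsilon_M(f,\gamma)\geq e$, and a component $Z$ of $Z_M(f)$ through $\gamma$ with $cM-\codim Z\geq e$. By closedness, a general point of $Z$ also has excess less than $e$ in all levels below $M$. So we may take $\gamma$ general in $Z$.

We regard $Z$ as a subvariety of $R_M^N$. Let $L\leq M$ be the largest integer such that $Z$ is constant modulo $t^L$. After a translation, $Z\subset t^LR_M^N$. We claim that
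\begin{equation}\label{claim}
M\leq C_{N-1}(e+L).
\end{equation}

This is clear if $L=M$. Otherwise we may assume that the coefficient $\xi$ of $t^L$ in $x_N$ is not constant on $Z$. Let us show that $x_N:Z\to t^LR_M$ is dominant. Take a formal curve $u\mapsto\gamma(u,t)$ in $Z$ through $\gamma$, along which $\xi$ has non-zero derivative at $u=0$. Then $f(\gamma(u,t))=0$ in $R_M[[u]]$. Substituting elements of $tR_M$ for $u$, we get a morphism from the affine space $tR_M$ to $Z_M(f)$. Its image contains $\gamma$, which lies on no other component, so the image is in $Z$. The last coordinate of $\gamma(u,t)$ is $t^L\varphi(u,t)$ with $\partial_u\varphi(0,0)\neq0$. By Hensel's lemma, $x_N(Z)$ contains every element of $t^LR_M$ whose coefficient of $t^L$ is $\xi(\gamma)$. As $\xi$ is not constant, dominance follows.

Write $\gamma=(\gamma',a)$ and $f_a=f(x_1,\ldots,x_{N-1},a)$. The fibre of $Z$ over $a$ has codimension $\codim Z-L$ in $R_M^{N-1}$. Hence $\epsilon_M(f_a,\gamma')\geq e+L$. By induction there is an $M'\leq\min\{M,C_{N-1}(e+L)\}$ with
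$$\epsilon_{M'}(f_a,\gamma')\geq e+L.$$
Let $Z'\subset R_M^{N-1}\times t^LR_M$ be the closed subset where $f\equiv0\pmod{t^{M'}}$. There are only finitely many possibilities for $Z'$, and $a$ is a general point of $t^LR_M$. So the codimension of $Z'$ in this product at $\gamma$ equals the codimension of its fibre in $R_M^{N-1}$ at $\gamma'$. The product has codimension $L$ in $R_M^N$. Therefore $\epsilon_{M'}(f,\gamma)\geq e$. By minimality $M'=M$, which proves (\ref{claim}).

Put $d=2C_{N-1}$. If $L\leq e$, then $M\leq de$, and we are done. If $L>e$, then $M\leq dL$. In this case
$$Z\subset Z_M(\fp),\qquad\text{where }\ \fp=(f)+(x_1,\ldots,x_N)^d .$$
So $\epsilon_M(\fp,\gamma)\geq e$. The ideal $\fp$ depends only on the terms of $f$ of degree less than $d$. It is thus the ideal $\fp_b$ of an arc $b$ on the affine space $B$ of all $c$-tuples of polynomials of degree less than $d$. This family depends only on $N$ and $c$. Proposition \ref{family} gives an $M'\leq C'e$ with
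$$\epsilon_{M'}(f,\gamma)\geq\epsilon_{M'}(\fp,\gamma)\geq e.$$
By minimality $M\leq C'e$.
\end{proof}

\begin{say}
Let $\cO=\cO_{\bC^N,0}$, with maximal ideal $\fm$. By a valuation we mean $v=k\ord_E$, where $k$ is a positive integer and $E$ is a prime divisor over $\bC^N$ with center $0$. Let $A(v)$ be $k$ times the log discrepancy of $E$. We write $v'\leq v$ if $v'(h)\leq v(h)$ for all $h\in\cO$.

We recall from \cite{ELM} that $v$ is the generic order function of an irreducible closed cylinder $Z(v)\subset tR^N$ of codimension $A(v)$. Conversely, the generic order function of an irreducible closed cylinder $Z\subset tR^N$ is a valuation $v$, and $A(v)\leq\codim Z$.

For a non-zero ideal $I\subset\fm$ generated by polynomials $f_1,\ldots,f_c$, put
$$z_I(v)=1+c\,v(I)-A(v).$$
For $v=\ord_E$ this is minus the discrepancy of $E$ for the pair $(\bC^N,I^c)$. Put $C^*=NC_N$.
\end{say}

\begin{cor}\label{minimal}
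Let $z$ be an integer with $1\leq z\leq z_I(v)$. Then there are a valuation $v'\leq v$ and an integer $M\leq C^*z$ such that
$$v'(I)\geq M,\qquad 1+cM-A(v')\geq z.$$
Moreover $z_I(v')\geq z$ and $v'(I)\leq C^*z_I(v')$.
\end{cor}

\begin{proof}
The map $\gamma\mapsto t\gamma$ raises codimensions by $N$. So the ideal generated by the $f_i(tx)$ has excess at least $e=z+N-1$ in level $v(I)$, at every point of $t^{-1}Z(v)$. Apply Theorem \ref{arc}, noting that $e\leq Nz$ and that $Z(v)$ is irreducible. We get an $M\leq C^*z$ and a component $Z$ of $Z_M(I)\cap tR^N$ such that $Z\supset Z(v)$ and $1+cM-\codim Z\geq z$.

The valuation $v'$ of $Z$ has the first two properties. They give $z_I(v')\geq z+c(v'(I)-M)$. Hence $z_I(v')\geq z$ and $v'(I)\leq M+z_I(v')-z\leq C^*z_I(v')$.
\end{proof}

\section{The jet which determines the canonical modification}

\begin{say}
An isolated complete intersection singularity is finitely determined, so it can be defined by polynomials. Let $I=(f_1,\ldots,f_c)$ define such a singularity $(X,0)\subset(\bC^N,0)$, of dimension $n=N-c\geq2$. We define ideals on the ambient space by
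$$\fb_m(I)=\{h\in\cO\mid v(h)\geq m\,z_I(v)\ \text{ for every valuation }v\}.$$
\end{say}

\begin{say}\label{model}
Let $U$ be a small affine neighbourhood of $0$. The blow-up of $I$ lies in $U\times\bP^{c-1}$, and the inverse image of $X$ in it is $X\times\bP^{c-1}$. Take a log resolution $\pi:V\to U$ of $I$ and $\fm$ which dominates this blow-up and coincides with it over $U-\{0\}$. Write
$$I\cO_V=\cO_V(H),\qquad H=-S-G,$$
where $S$ is the prime divisor dominating $X$ and $G$ lies over $0$. Then $H$ is free. The divisor
$$D=K_{V/U}+S+cH$$
is supported over $0$, and the coefficient of a component $E$ of $\pi^{-1}(0)$ is $-z_I(\ord_E)$. For any valuation $v$ we have
$$z_I(v)=-v(D)+1-A_{(V,S)}(v)\leq-v(D),$$
since the log discrepancy $A_{(V,S)}(v)$ is a positive integer. Therefore
$$\fb_m(I)=\pi_*\cO_V(mD).$$

Choose a function $h$ with $\dv(h)\geq G$ which does not vanish on $X$. Then $\Gamma=\dv(h)-G$ is linearly equivalent to $S+H$ and does not contain $S$. For small rational $\eta>0$ we have
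\begin{equation}\label{klt}
S+cH\sim_\bQ(1-\eta)S+\eta\Gamma+(c-\eta)H.
\end{equation}
The right side becomes a klt boundary when its last term is replaced by a general $\bQ$-linearly equivalent effective divisor. So by \cite{BCHM} the algebra $\bigoplus\fb_m(I)$ is finitely generated, and $D$ has a minimal model $V'$ over $U$. The map $V\dashrightarrow V'$ is an isomorphism over $U-\{0\}$, where $D$ is zero.

Replacing $V$ by a higher resolution of the same kind adds an effective exceptional divisor to the pull-back of $D$. So we may assume that $q:V\to V'$ is a morphism and that
$$D=P+F,$$
where $P=q^*q_*D$ is nef over $U$, and $F$ is effective, $q$-exceptional and supported over $0$. For $m\geq1$ put
$$L_m=mD-\lfloor(m-1)F\rfloor .$$
Every section of $mD$ vanishes along $mF$. Hence $\pi_*\cO_V(L_m)=\fb_m(I)$.
\end{say}

\begin{prop}\label{ambient}
Write $\fb_m=\fb_m(I)$. For every $m\geq1$ we have $\fb_m\cO_X=\fa_m$, and
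$$\gamma_m(X,0)=\sum_{j=0}^c(-1)^j\binom cj\dim\cO/(\fb_m:I^j).$$
\end{prop}

\begin{proof}
The map $S\to X\times\bP^{c-1}$ is a resolution. The divisors $D|_S$ and $K_{S/X\times\bP^{c-1}}$ are both exceptional for it, and both are linearly equivalent to $K_S+cH|_S$. So they are equal. Computing on the resolution $\tilde X\times\bP^{c-1}$ instead, we find
$$\pi_*\cO_S(mD)=\fa_m.$$

Let $S'=q(S)$, and let $q_S:S\to\bar S$ be the birational morphism to the normalization of $S'$. We claim that $F|_S$ is $q_S$-exceptional. Take a general effective $\Xi\sim_\bQ cH$, so that $\Xi|_S$ has no component over $0$. Then
$$K_V+S+\Xi=q^*(K_{V'}+S'+q_*\Xi)+F.$$
Restrict to $S$ and push forward to $\bar S$. We obtain
$$q_{S*}(\Xi|_S)=\Theta+q_{S*}(F|_S),$$
where $\Theta$ is the different, which is effective. The left side has no component over $0$, while $F|_S$ is effective and lies over $0$. This proves the claim. It follows that every section of $mD|_S$ vanishes along $mF|_S$. Hence $\pi_*\cO_S(L_m)=\fa_m$.

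For $0\leq j\leq c$, the divisor
$$L_m-S-jH=K_{V/U}+(c-j)H+\lceil(m-1)P\rceil$$
has no higher direct images, by the Kawamata--Viehweg vanishing theorem. The case $j=0$ shows that $\fb_m\to\fa_m$ is surjective, with kernel $\fb_m\cap I=\pi_*\cO_V(L_m-S)$.

For $j\geq1$ the same divisor equals $L_m+jG+(j-1)S$. As $S$ is $\pi$-exceptional when $c\geq2$, its direct image is $(\fb_m:I^j)$. The $f_i$ generate $\cO_V(H)$, so their Koszul complex on $V$ is exact. Twist it by $L_m-S$ and push it forward. By the vanishing above we get an exact sequence
$$0\to(\fb_m:I^c)\to\cdots\to(\fb_m:I^j)^{\oplus\binom cj}\to\cdots\to(\fb_m:I)^{\oplus c}\to\fb_m\cap I\to0.$$
This is a subcomplex of the Koszul resolution of $I$. The quotient complex is exact, and its terms have finite length. Now the formula follows from $\gamma_m=\dim\cO/\fb_m-\dim I/(\fb_m\cap I)$.
\end{proof}

\begin{thm}\label{jet}
There is an integer $C$, depending only on $N$ and $c$, with the following property. Let $I=(f_1,\ldots,f_c)$ and $I'=(f'_1,\ldots,f'_c)$ define isolated complete intersection singularities $X$ and $X'$ of dimension $N-c\geq2$. Assume that $p_g(X,0)\leq g$, where $g\geq1$, and that
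$$f_i\equiv f'_i\pmod{\fm^{Cg}}\qquad(i=1,\ldots,c).$$
Then for every $m$,
$$\fb_m(I)=\fb_m(I'),\qquad\gamma_m(X,0)=\gamma_m(X',0).$$
In particular, one blow-up of $\bC^N$ induces the canonical modifications of both $X$ and $X'$.
\end{thm}

\begin{proof}
Put $d=cg$, $k=C^*(d+1)$ and $C=2cC^*$. Then $k\leq Cg$.

By Proposition \ref{ambient}, $\fm^g\subset\fb_1(I)+I$. Since $z_I(v)\leq c\,v(I)$, it follows that
\begin{equation}\label{izumi}
z_I(v)\leq d\,v(\fm)\qquad\text{for every }v.
\end{equation}

We show that (\ref{izumi}) also holds for $I'$. If not, take a valuation $v$ with $z_{I'}(v)>d\,v(\fm)$ for which $\nu=v(\fm)$ is least. Apply Corollary \ref{minimal} to $I'$ and $z=d\nu+1$. We get $v'\leq v$ and $M\leq C^*z\leq k\nu$ such that $v'(I')\geq M$ and $1+cM-A(v')\geq z$. Then $v'$ violates the inequality for $I'$ too, so $v'(\fm)=\nu$. Hence
$$v'(I)\geq\min\{v'(I'),k\nu\}\geq M.$$
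This gives $z_I(v')\geq z>d\,v'(\fm)$, contrary to (\ref{izumi}).

Let ${\mathcal V}$ be the set of valuations with $v(I)<k\,v(\fm)$. Because $f_i\equiv f'_i\pmod{\fm^k}$, the ideal $I'$ defines the same set, and $v(I)=v(I')$ on it. Let $v$ be any valuation with $z_I(v)\geq1$. By Corollary \ref{minimal} and (\ref{izumi}), there is a $v'\leq v$ in ${\mathcal V}$ with $z_I(v')\geq z_I(v)$. The condition which $v'$ imposes on $\fb_m(I)$ implies the condition imposed by $v$. So ${\mathcal V}$ suffices to define $\fb_m(I)$, and for $j\geq0$,
$$(\fb_m(I):I^j)=\{h\mid v(h)+j\,v(I)\geq m\,z_I(v)\ \text{ for all }v\in{\mathcal V}\}.$$
The same holds for $I'$, with the same right side. The theorem now follows from Proposition \ref{ambient}.
\end{proof}

\begin{exmp}
The constant $C$ grows at least doubly exponentially with the dimension. Let $s_0,s_1,\ldots=2,3,7,43,\ldots$ be Sylvester's sequence. The singularity
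$$x_0^{s_0}+\cdots+x_{n-1}^{s_{n-1}}+x_n^{s_n-1}=0$$
is strictly log-canonical and has $p_g=1$. It becomes canonical when $x_n^{s_n-2}$ is added. So $C\geq s_n-1$ for $N=n+1$ and $c=1$.
\end{exmp}

\section{Deformations and the finiteness of the weights}

\begin{prop}\label{bounded}
Fix $N$, $c$ and $k$, with $N-c\geq2$. Let $I$ run through the ideals of isolated complete intersection singularities in $(\bC^N,0)$ which are generated by $c$ polynomials of degree at most $k$. Then the algebras $\bigoplus\fb_m(I)$ are generated in degrees at most some fixed $m_0$, and only finitely many sequences $\{\gamma_m\}$ occur.
\end{prop}

\begin{proof}
These $c$-tuples form an open subset of an affine space. By noetherian induction, it suffices to treat a dense open subset of each irreducible subvariety $T$ of it. We shrink $T$ freely, and assume that it is affine and non-singular.

There is an affine neighbourhood $U$ of the section $\{0\}\times T$ in which the total space ${\mathcal X}$ is smooth over $T$ outside that section. The constructions of \ref{model} go through on $U$, with the section in place of the origin. We use the same letters. In particular, the ideals ${\mathcal B}_m=\pi_*\cO_V(mD)=\pi_*\cO_V(L_m)$ form a finitely generated algebra.

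After shrinking, we may assume that $V$ and the strata of its normal crossing divisor are smooth over $T$. We may also assume that the fibres $V'_s$ are normal and that $F_s$ is exceptional for $V_s\to V'_s$. Then each fibre is as in \ref{model}, and
$$\fb_m(I_s)=\pi_*\cO_{V_s}(L_m)\qquad\text{for all $m$ and all $s\in T$.}$$

On the total space,
$$L_m\sim_\bQ K_V+S+cH+\{(m-1)F\}+(m-1)P.$$
The pair $(V,S+\{(m-1)F\})$ is plt. So (\ref{klt}) and the Kawamata--Viehweg theorem give $R^i\pi_*\cO_V(L_m)=0$ for $i>0$. Cutting by regular parameters of $T$ at $s$, we see that ${\mathcal B}_m\to\fb_m(I_s)$ is surjective. This bounds the degrees of the generators on $T$.

Put ${\mathcal A}_m={\mathcal B}_m\cO_{\mathcal X}$. The algebra $\bigoplus{\mathcal A}_m/{\mathcal A}_{m+1}$ is of finite type over $\cO_T$. By generic freeness, after one more shrinking all its graded pieces are flat over $T$. Then every $\cO_{\mathcal X}/{\mathcal A}_m$ is locally free over $T$. By Proposition \ref{ambient}, its rank is $\gamma_m({\mathcal X}_s,0)$ for every $s$.
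\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Embed $(X,x)$ minimally in $(\bC^N,0)$, so that $N=n+c$ and $I\subset\fm^2$. The order function of $\fm$ has $z_I\geq1+c-n$. So for $c\geq n$,
\begin{equation}\label{edim}
\fa_m\subset\fm^{m(1+c-n)}\cO_X.
\end{equation}
If $c>n$, this gives $p_g\geq N+1$. Hence $N\leq\max\{2n,g\}$, and we may fix $N$ and $c$.

Put $k=Cg$. Truncate each $f_i$ below degree $k$ and add a general form of degree $k$. By Bertini's theorem, the new polynomials define an isolated complete intersection singularity. By Theorem \ref{jet}, it has the same ideals $\fb_m$ and the same plurigenera as $X$. So Proposition \ref{bounded} proves (iii). With Proposition \ref{ambient}, it also shows that $\bigoplus\fa_m$ is generated in degrees at most $m_0$, where $m_0$ depends only on $n$ and $g$.

It follows that $\fa_{lm}=\fa_l^m$ for all $m$, for some $l$ depending only on $m_0$. Then $Y$ is the blow-up of $\fa_l$, and $-lK_{Y/X}$ is the Cartier divisor defined by $\fa_l\cO_Y$. This proves (ii).

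Since $\fm^g\cO_X\subset\fa_1$, the ideal $\fa_m$ contains $\fm^{gm}\cO_X$. So it needs at most $\dim\cO/\fm^{gm+1}$ generators. Thus $\bigoplus\fa_m$ is generated by a bounded number of elements $h_j\in\fa_{m_j}$ with $1\leq m_j\leq m_0$. They vanish at $x$, because $p_g\geq1$.

Embed $X$ by the functions $x_1,\ldots,x_N,h_1,h_2,\ldots$. Give each $x_i$ the weight $1$ and each $h_j$ the weight $gm_j$. Only finitely many vectors $\bw$ arise in this way. Let ${\mathfrak c}_d\subset\cO_X$ be the ideal generated by the monomials of weight at least $d$. The $\bw$-blow-up of $X$ is $\Proj\bigoplus{\mathfrak c}_d$.

We have $\fa_m\subset{\mathfrak c}_{gm}$ by the choice of the $h_j$. Conversely, let $x^\alpha h^\beta$ have weight at least $gm$, and put $m'=\sum\beta_jm_j$. If $m'\geq m$, this monomial lies in $\fa_m$. If $m'<m$, then $|\alpha|\geq g(m-m')$, so it lies in $\fa_1^{m-m'}\fa_{m'}\subset\fa_m$. Hence ${\mathfrak c}_{gm}=\fa_m$ for all $m$, which proves (i).
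\end{proof}

\begin{cor}\label{volume}
Fix $n\geq2$ and $v_1>0$. The $n$-dimensional isolated complete intersection singularities with $-K_Y^n\leq v_1$ have bounded geometric genus. Consequently the volumes of all $n$-dimensional isolated complete intersection singularities form a set with no accumulation point in $\bR$.
\end{cor}

\begin{proof}
If $c\geq n$, then (\ref{edim}) gives $-K_Y^n\geq(1+c-n)^n$. So the embedding dimension is bounded. A log-canonical singularity has $p_g\leq1$, so we assume that $X$ is not log-canonical.

By \cite{OX} there is a modification $\varphi:Y'\to X$, with reduced exceptional divisor $E=\sum E_i$, such that $(Y',E)$ is log-canonical and $K_{Y'}+E$ is ample over $X$. Write $K_{Y'/X}+E=-\sum b_iE_i$. The $b_i$ are positive integers. Since $\fa_m\subset\varphi_*\cO_{Y'}(-m\sum b_iE_i)$,
$$-K_Y^n\geq\sum b_i\,(K_{Y'}+E)^{n-1}\cdot E_i.$$
By adjunction, each of these intersection numbers is the volume of an $(n-1)$-dimensional log-canonical pair of general type with coefficients in $\{1-1/k\}_{k\geq1}\cup\{1\}$. Such volumes have a positive lower bound depending only on $n$, by \cite[Theorem 1.3]{HMX}. So all $b_i$ are at most a fixed integer $b$.

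Every $h\in\fm^b\cO_X$ satisfies $\dv(h)\geq\sum b_iE_i$ on $Y'$. As $(Y',E)$ is log-canonical, every prime divisor $E'$ over $x$ has log discrepancy at least $-b\ord_{E'}\fm$ with respect to $X$. Therefore $\fm^{b+1}\cO_X\subset\fa_1$, and $p_g$ is bounded. The last assertion follows from Theorem \ref{main} (iii).
\end{proof}

\begin{cor}
In the situation of Theorem \ref{jet}, let ${\mathcal X}\to T$ be an algebraic deformation of $X$ over a non-singular curve. Assume that the fibres have isolated singularities at $0$ and that their equations are constant modulo $\fm^{Cg}$. Then ${\mathcal X}$ admits a simultaneous canonical modification along $\{0\}\times T$.
\end{cor}

\begin{proof}
The fibres of $\cO_{\mathcal X}/\fb_m(I)\cO_{\mathcal X}$ over $T$ have the constant length $\gamma_m$. So these sheaves are flat over $T$. Hence the fibre of $\Proj\bigoplus\fb_m(I)\cO_{\mathcal X}$ over $s$ is $\Proj\bigoplus\fa_m({\mathcal X}_s)$.
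\end{proof}

\section{A counter example for Gorenstein singularities}

\begin{say}
The volume of a Gorenstein surface singularity is an integer. We now show that in dimension 3 the volumes of Gorenstein singularities accumulate, even when $p_g$ is bounded.

Let $a\geq9$ be an integer. The cyclic group $\mu_{3a-4}$ acts on $\bC^4$ with weights $(1,-3,-1,-1)$, freely outside the origin. Put
$$f=x_0^{3a-8}+x_0^8x_1^4+x_1^a+x_2^4+x_3^4.$$
Its Newton boundary consists of two simplices, so $f$ is non-degenerate and has an isolated singularity. Both $f$ and $x_0x_1x_2x_3$ are semi-invariant of weight $-4$. Therefore
$$X_a=\{f=0\}/\mu_{3a-4}$$
is a 3-dimensional isolated Gorenstein singularity.
\end{say}

\begin{prop}
The singularity $X_a$ has $p_g\leq4$ and volume $26-8/a$.
\end{prop}

\begin{proof}
The lattice of invariant Laurent monomials has the basis
$$y_1=x_0^3x_1,\qquad y_2=x_0x_2,\qquad y_3=x_0x_3,\qquad y_4=x_0^4x_1^a,$$
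and
$$x_0^4f=y_1^4+y_2^4+y_3^4+y_4+y_1^ay_4^{-1}.$$
In the dual basis, the cone $\sigma$ of $\bC^4/\mu_{3a-4}$ is spanned by
$$\be_0=(3,1,1,4),\quad\be_1=(1,0,0,a),\quad\be_2=(0,1,0,0),\quad\be_3=(0,0,1,0).$$
The vectors $\bp=(1,1,1,4)$ and $\bq=(1,1,1,a-4)$ lie in its interior. Let $\Sigma$ be the normal fan of the polyhedron
$$Q=\{u\in\sigma^\vee\mid\bp(u)\geq1,\ \bq(u)\geq1\}.$$
The following table lists the vertices of $Q$ and their cones. The last column gives a monomial of $x_0^4f$ which has least order on the whole cone. Two further vertices arise by exchanging the indices $2$ and $3$.
$$\begin{array}{lll}
(1,0,0,0)&\langle\bp,\bq,\be_2,\be_3\rangle&y_1^4\\[2pt]
(\frac a4,0,0,-\frac14)&\langle\bq,\be_1,\be_2,\be_3\rangle&y_1^ay_4^{-1}\\[2pt]
(-\frac12,0,0,\frac38)&\langle\bp,\be_0,\be_2,\be_3\rangle&y_4\\[2pt]
(0,1,0,0)&\langle\bp,\bq,\be_1,\be_3\rangle&y_2^4\\[2pt]
(-\frac12,\frac32-\frac2a,0,\frac1{2a})&\langle\bp,\be_0,\be_1,\be_3\rangle&y_2^4
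\end{array}$$
So $\Sigma$ is simplicial and refines the normal fan of the Newton diagram. Hence the proper transform $Y$ of $X_a$ in the toric variety $T_\Sigma$ meets the exceptional orbits transversally.

The order of $y_2$ is at most $1$ on every edge of $\Sigma$. Therefore an interior lattice vector of $\sigma$ has log discrepancy, with respect to $T_\Sigma$, at least its order on $y_2$. This order is a positive integer. The proper faces of $\sigma$ are non-singular. So $T_\Sigma$ is canonical, and by transversality $Y$ is canonical too.

Put $E=D_\bp+D_\bq$. The divisor $-E$ is relatively ample. On both $\bp$ and $\bq$, the order of $y_1y_2y_3=x_0^4\cdot x_0x_1x_2x_3$ is $3$ and the order of $x_0^4f$ is $4$. Hence $K_{Y/X_a}=-2E|_Y$, and $Y$ is the canonical modification.

The divisors of $x_0^4f$ and $y_2$ show that $Y\sim4D_{\be_2}$. Thus
$$-K_Y^3=32\,E^3\cdot D_{\be_2}.$$
Here $E^3\cdot D_{\be_2}$ is $3!$ times the Euclidean volume of $(\sigma^\vee-Q)\cap\{u_2=0\}$. The part with $u_4\leq0$ is a simplex, which contributes $1/4$. The part with $u_4\geq0$ is a pyramid of lattice height one over the polygon
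$$u_4\geq0,\qquad u_1+4u_4\leq1,\qquad u_1\geq-\tfrac12,\qquad u_1+au_4\geq0.$$
This polygon has area $\frac9{32}-\frac1{8a}$. Therefore
$$-K_Y^3=32\Bigl(\frac14+\frac9{16}-\frac1{4a}\Bigr)=26-\frac8a.$$

Finally, $\fa_1$ contains every monomial $u\in\sigma^\vee$ with $\bp(u)\geq2$ and $\bq(u)\geq2$. Let $u\in\sigma^\vee$ be any other monomial. If $u_4<0$, then $\bp(u)\geq\bq(u)\geq4$, which is excluded. So $u_4\geq0$ and $\bp(u)\leq1$. From $0\leq\be_0(u)=\bp(u)+2u_1$ we get $u_1\geq0$. Hence $u$ is one of $1,y_1,y_2,y_3$, and $p_g\leq4$.
\end{proof}

Thus neither Theorem \ref{main} (iii) nor the discreteness in Corollary \ref{volume} extends to all isolated Gorenstein singularities.

\end{document}
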